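\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\e=\varepsilon
\let\la=\lambda
\let\f=\frac
\let\pa=\partial
\let\na=\nabla
\let\va=\varphi
\let\wt=\widetilde
\let\wh=\widehat
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\Pe}{\mathit{Pe}}
\newcommand{\nn}[1]{\|#1\|_{\star}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Onset of convection in the Couette flow]{The critical Rayleigh number and asymptotic stability of the stratified Couette flow in a finite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the Couette flow suppresses two-dimensional Rayleigh--B\'enard convection between non-slip plates. For all Reynolds numbers $\Rey$ and P\'eclet numbers $\Pe$, the critical Rayleigh number is comparable to $(1+\Rey)(1+\Pe)$, with absolute constants. In particular, Romanov's stability theorem for the Couette flow remains true for Richardson numbers in a fixed neighborhood of zero, at every viscosity $\nu$, thermal diffusivity $\mu$ and wave number. For a fixed Prandtl number we also prove nonlinear asymptotic stability under $H^1$ perturbations of size $\nu^{\f56+}$, for small Richardson numbers of either sign that do not depend on $\nu$.
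\end{abstract}
\maketitle

\section{Introduction}

We study a fluid between two sliding plates $y=\pm1$ which are kept at different temperatures. It is governed by the two-dimensional Navier--Stokes Boussinesq system
\begin{equation}\label{NSB}
\left\{\begin{array}{l}
\pa_tv+v\cdot\na v-\nu\Delta v+\na P=Te_2,\quad \na\cdot v=0,\\
\pa_tT+v\cdot\na T-\mu\Delta T=0,\\
v(t,x,\pm1)=(\pm1,0),\quad T(t,x,\pm1)=\pm J.
\end{array}\right.
\end{equation}
Here $v$, $P$, $T$ are the velocity, pressure and temperature, $\nu>0$ is the viscosity, $\mu>0$ is the thermal diffusivity, and $J\in\bbR$ is the Richardson number. The layer is heated from below when $J<0$. The Reynolds, P\'eclet and Rayleigh numbers, based on the half-width, are
\[
\Rey=\nu^{-1},\qquad \Pe=\mu^{-1},\qquad \Ra=-J/(\nu\mu).
\]

The stratified Couette flow is the steady solution
\[
v_s=(y,0),\qquad T_s=Jy,\qquad P_s=Jy^2/2 .
\]
The perturbation $u=v-v_s$, $\theta=T-T_s$ solves
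\begin{equation}\label{pert}
\left\{\begin{array}{l}
\pa_tu+y\pa_xu+u^2e_1-\nu\Delta u+\na p-\theta e_2=-u\cdot\na u,\quad\na\cdot u=0,\\
\pa_t\theta+y\pa_x\theta+Ju^2-\mu\Delta\theta=-u\cdot\na\theta,\\
(u,\theta)|_{y=\pm1}=0,\quad (u,\theta)|_{t=0}=(u_{in},\theta_{in}).
\end{array}\right.
\end{equation}
Write $u=(-\pa_y\psi,\pa_x\psi)$ and $\Delta_k=\pa_y^2-k^2$. The modes $e^{st+ikx}(\psi(y),\theta(y))$ of the linearized system satisfy
\begin{equation}\label{eig}
\left\{\begin{array}{l}
(s+iky-\nu\Delta_k)\Delta_k\psi=ik\theta,\\
(s+iky-\mu\Delta_k)\theta=-ikJ\psi,\\
\psi(\pm1)=\psi'(\pm1)=\theta(\pm1)=0.
\end{array}\right.
\end{equation}
The critical Rayleigh number $\Ra_c(\Rey,\Pe)$ is the infimum of those $\Ra>0$ for which \eqref{eig} has an eigenvalue with $\Re s>0$ for some real $k>0$. The problem is to find its size.

This problem goes back to the 1960s. Kuo \cite{Kuo} studied the inviscid case, where long waves are unstable for $J<-\f34$. Gallagher and Mercer \cite{GM}, Deardorff \cite{De} and Ingersoll \cite{In} treated \eqref{eig} by numerical and asymptotic methods, and found that shear delays the onset of two-dimensional convection. For $J>0$ see Davey and Reid \cite{DR}. When $J=0$, Romanov \cite{Ro} proved linear stability at every Reynolds number.

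Quantitative results with non-slip walls concern a constant background temperature. Chen, Li, Wei and Zhang \cite{CLWZ} obtained sharp resolvent estimates and the threshold $\nu^{\f12}$ for the Navier--Stokes equations. Masmoudi, Zhai and Zhao \cite{MZZ} proved the stability of \eqref{pert} with $J=0$ for velocities of size $\min\{\nu,\mu\}^{\f12}$ and temperatures of size $\min\{\nu,\mu\}^{\f{11}{12}}$. Chen and Li \cite{CL} lowered $\f{11}{12}$ to $\f56$ and allowed monotone shear flows, and Li, Lin and Wang \cite{LLW} treated three dimensions. For $J\neq0$, much is known on $\bbT\times\bbR$: see \cite{YL} for the linear inviscid theory and \cite{ZZ,RW} for thresholds when $J>\f14$. In that domain Zillinger \cite{Zi} asked how negative $J$ may be in terms of the dissipation. He proved nonlinear stability, with vertical dissipation only, for $|J|\le c\nu^{\f13}$. In a channel, Coti Zelati and Nualart \cite{CN} proved linear inviscid damping for $J>0$ and $\nu=\mu=0$. We know of no earlier stability theorem with non-slip walls, even a spectral one, in which $J\ne0$ stays fixed as $\nu\to0$.

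Our first theorem gives the order of $\Ra_c$ in the whole range of parameters.

\begin{theorem}\label{thm1}
There are absolute constants $J_0,c_0,C_0>0$ such that the following holds for all $\nu,\mu>0$.
\begin{enumerate}
\item If $|J|\le J_0(1+\nu)(1+\mu)$, then for every $k>0$ all eigenvalues of \eqref{eig} satisfy
$\Re s<-c_0(\min\{\nu,\mu\}k^2)^{\f13}$.
\item If $J\le -C_0(1+\nu)(1+\mu)$, then \eqref{eig} with $k=1$ has an eigenvalue $s>0$.
\end{enumerate}
Consequently,
\[
J_0(1+\Rey)(1+\Pe)\le \Ra_c(\Rey,\Pe)\le C_0(1+\Rey)(1+\Pe).
\]
\end{theorem}

For the nonlinear problem we take $x\in\bbT$. Let $U_k(t,y)$ be the Fourier coefficients in $x$ of $U=(u,\theta)$. We write $\na_k=(ik,\pa_y)$ and $L^pL^q=L^p_tL^q_y$.

\begin{theorem}\label{thm2}
Fix the Prandtl number $\nu/\mu$ and $\sigma\in(0,\f12)$. There are $J_1,c,C>0$, depending only on these two numbers, with the following property. Let $0<\nu\le1$ and $|J|\le J_1$. Suppose that $U_{in}\in H^1_0(\bbT\times(-1,1))$, $\na\cdot u_{in}=0$, and
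\[
\|U_{in}\|_{H^1}\le c\,\nu^{\f56+4\sigma}.
\]
Then the solution of \eqref{pert} tends to $0$ in $L^2$ as $t\to\infty$, and
\begin{align*}
\|U_0\|_{L^\infty L^2}+\sum_{k\ne0}\Big(&\|e^{c\nu^{1/3}t}U_k\|_{L^\infty L^2}+\nu^{\f12}\|e^{c\nu^{1/3}t}\na_kU_k\|_{L^2L^2}\\
&+|k|^{-\f14}\|e^{c\nu^{1/3}t}u^2_k\|_{L^2L^\infty}\Big)\le C\nu^{-2\sigma}\|U_{in}\|_{H^1}.
\end{align*}
\end{theorem}

\begin{remark}
At a fixed Prandtl number, $\Ra_c$ grows exactly like $\Rey^2$. Since the unstable mode has $k=1$, the two-sided bound also holds on $\bbT$, and a lower bound on $J$ is necessary in Theorem \ref{thm2}. We do not identify the best constants.
\end{remark}

\begin{remark}
For a three-dimensional mode with horizontal wave vector $(k,l)$, $k>0$, put $a=k/\sqrt{k^2+l^2}$. Squire's transformation gives \eqref{eig} with wave number $k/a$ and parameters $(\nu/a,\mu/a,J/a^2)$. So such a mode can grow only if $|\Ra|>J_0(1+a\Rey)(1+a\Pe)$. This quantifies the alignment of convection rolls with a strong shear.
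\end{remark}

\begin{remark}
The exponential factor in Theorem \ref{thm2} expresses enhanced dissipation, and the bound on $u^2$ expresses inviscid damping. Some loss like $\nu^{-2\sigma}$ is to be expected, because for $J<0$ the inviscid velocity on $\bbT\times\bbR$ grows like $t^{\sqrt{1/4-J}-1/2}$ \cite{Zi}. We do not claim that $\f56$ is optimal. For $J=0$, the results of \cite{MZZ,CL} allow larger velocity perturbations in $H^2$.
\end{remark}

We build on the strategy of \cite{MZZ}. There the vorticity and the temperature are estimated by separate resolvent bounds, with the coupling as a force. The nonlinear estimates are then closed in an $\ell^1$ norm in $k$ with a fractional $x$-derivative, using resolvent bounds for $\mu k^2\lesssim1$ and energy estimates for higher modes.

When $J\ne0$, the coupling is a closed loop $\psi\to\theta\to\psi$, whose $L^2$ estimate loses a power of $\nu$ at the critical layer. In Section \ref{sec2} we move $y$ to a complex contour and show that the loop is uniformly bounded there in a weighted supremum norm, even when the critical layer meets a wall. This gives Theorem \ref{thm1}. Complex deformation is classical in hydrodynamic stability; see J\'ez\'equel and Wang \cite{JW} for a recent rigorous use. In Section \ref{sec3} we return to the real axis at the price of a small power of $\nu$ and derive space-time estimates. Section \ref{sec4} contains the nonlinear argument.

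\section{Spectral estimates of the linearized Boussinesq equations}\label{sec2}

Given $k>0$, set
\begin{equation}\label{scal}
h=\max\{k,1\},\quad \alpha=\f kh,\quad \la=\f{is}{\alpha},\quad \e^3=\f{\nu h^2}{\alpha},\quad \wt\e^{\,3}=\f{\mu h^2}{\alpha}.
\end{equation}
We use $hy$ as the new variable, still called $y$, and put $\va=h\psi$. Then the equations in \eqref{eig} become, on $I=(-h,h)$,
\begin{equation}\label{S}
L_\e w=i\theta,\qquad L_{\wt\e}\,\theta=-iJ\va,\qquad \va''-\alpha^2\va=w,
\end{equation}
where $L_\e=-\e^3(\pa_y^2-\alpha^2)+i(y-\la)$. Every solution of \eqref{S} is an entire function. Note that $h\ge1$, $0<\alpha\le1$, and either $h=1$ or $\alpha=1$. Throughout we assume
\begin{equation}\label{im}
\Im\la\ge-c_0\min\{\e,\wt\e\},
\end{equation}
which is the same as $\Re s\ge-c_0(\min\{\nu,\mu\}k^2)^{\f13}$. The small absolute constants $c_0,c_1,\tau_0\le\f12$ are fixed in Lemmas \ref{lemA} and \ref{lemB}. In this section implicit constants are absolute, except that they may depend on the exponent $\sigma$ when it appears.

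\subsection{Estimates for $L_\e$ on a complex contour}
For $0\le\tau\le\tau_0$, let $\Gamma_\tau$ be the curve
\[
z=z_\tau(y)=y-i\tau d(y),\qquad d(y)=\min\{h-|y|,1\},\qquad |y|\le h.
\]
Functions on $\Gamma_\tau$ are regarded as functions of $y$. Define
\[
\rho=|z-\la|+\e+\e^3,\quad r=\min\{\rho,1\},\quad \delta=\Big(\f{\e^3}{\rho}\Big)^{\f12},\quad D(y,y')=\Big|\int_y^{y'}\delta^{-1}\Big|,
\]
and $D_\pm(y)=D(y,\pm h)$, $\wh\e=\min\{\e,1\}$. The values $r_\pm,\delta_\pm$ at $y=\pm h$ do not depend on $\tau$. By \eqref{im} and $|\rho'|\le2$,
\begin{equation}\label{geo}
\delta\le\wh\e\le r,\qquad \rho\ge\tau d,\qquad \rho(y')\le(1+2D(y,y'))\rho(y).
\end{equation}
Using $D$ as the variable of integration, we get for fixed $p\in\bbR$ and $c>0$
\begin{equation}\label{int}
\int_I\rho(y)^pe^{-cD(y_0,y)}dy\lesssim\rho(y_0)^p\delta(y_0).
\end{equation}

\begin{lemma}\label{lemA}
If $c_0,c_1,\tau_0$ are small enough, then every entire function $f$ satisfies on $\Gamma_\tau$
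\[
|f|(y_0)\lesssim \sup_{y\in I}\Big(e^{-c_1D(y_0,y)}\f{|L_\e f|}{\rho}(y)\Big)+\sum_\pm|f(\pm h)|e^{-c_1D_\pm(y_0)} .
\]
\end{lemma}

\begin{proof}
We use an Agmon-type argument. Let $\nn F^2=\int_I(\e^3|F'|^2+\rho|F|^2)$ and
\[
a(F,G)=\int_I\Big(\f{\e^3}{z'}F'\bar G'+z'\big(\e^3\alpha^2+i(z-\la)\big)F\bar G\Big)dy .
\]
Then $a(f\circ z,G)=\int_I(L_\e f)(z)\,\bar Gz'\,dy$ for $G\in H^1_0(I)$. We first show that
\begin{equation}\label{infsup}
\nn F\lesssim\sup\{|a(F,G)|:\ G\in H_0^1(I),\ \nn G\le1\},\qquad F\in H^1_0(I).
\end{equation}
Put $Y=y-\Re\la$ and $b=\tau d+\max\{\Im\la,0\}$, so that $\rho\sim|Y|+b+\e+\e^3$. The form
\[
a_0(F,G)=\int_I\big(\e^3F'\bar G'+(\e^3\alpha^2+b+iY)F\bar G\big)
\]
differs from $a$ by at most $C(\tau_0+c_0)\nn F\nn G$. So it suffices to prove \eqref{infsup} for $a_0$. Since $\alpha=1$ or $h=1$,
\[
\e^3\|F\|_{H^1}^2+\int_Ib|F|^2\lesssim\Re a_0(F,F).
\]
With $\chi=\max\{-1,\min\{Y/\e,1\}\}$ we have $\nn{\chi F}\lesssim\nn F$ and
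\[
\int_{|Y|\ge\e}|Y||F|^2\le\Im a_0(F,\chi F)+\e^2\|F'\|_{L^2}\|F\|_{L^2}.
\]
Extending $F$ by zero and comparing $F(y)$ with $F(y+2\e)$ gives
\[
\e\|F\|_{L^2}^2\lesssim\e^3\|F'\|_{L^2}^2+\int_{|Y|\ge\e}|Y||F|^2 .
\]
As $\e^2\|F'\|_{L^2}\|F\|_{L^2}\le(\Re a_0(F,F))^{\f12}\nn F$, these inequalities yield
$\nn F^2\lesssim|a_0(F,F)|+|a_0(F,\chi F)|$. This proves \eqref{infsup}.

Let $W=e^{-2c_1D(y_0,\cdot)}$. Since $\e^3|W'|^2\le4c_1^2\rho W^2$,
\[
|a(WF,G)-a(F,WG)|\lesssim c_1\nn{WF}\nn G .
\]
For small $c_1$ it follows that $\nn{WF}\lesssim\sup_{\nn G\le1}|a(F,WG)|$. We apply this to
\[
F=f\circ z-\sum_\pm f(\pm h)\zeta_\pm,\qquad\zeta_\pm=\max\{1-D_\pm,0\}.
\]
This function lies in $H^1_0(I)$ because $D(-h,h)\ge2$. Let $S$ be the right-hand side in the lemma. Then $|L_\e f|/\rho\le Se^{c_1D(y_0,y)}$ on $I$. On the support of $\zeta_\pm$ we have $|f(\pm h)|\lesssim Se^{c_1D(y_0,y)}$ and $\e^3|\zeta_\pm'|^2\le\rho$. By the Cauchy--Schwarz inequality and \eqref{int},
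\[
\nn{WF}^2\lesssim S^2\int_I\rho\,e^{-2c_1D(y_0,y)}dy\lesssim S^2(\rho\delta)(y_0).
\]
Finally, $\rho\delta=\e^{\f32}\rho^{\f12}$ and $|(\rho\delta)'|\le\delta\le\rho$. Integrating $(\rho\delta|WF|^2)'$ therefore gives $(\rho\delta)(y_0)|F(y_0)|^2\lesssim\nn{WF}^2$. Hence $|f|(y_0)\lesssim S$.
\end{proof}

In particular, the Dirichlet problem for $L_\e$ on $I$ is uniquely solvable, and its solution is entire if the source is entire.

Call a weight $m>0$ \emph{slow} for $L_\e$ if $m(y')\lesssim e^{c_1D(y,y')/2}m(y)$ for all $y,y'$. For such a weight, Lemma \ref{lemA} says that
\begin{equation}\label{slow}
|L_\e f|\le\rho\,m\quad\Longrightarrow\quad|f|\lesssim m+\sum_\pm|f(\pm h)|e^{-c_1D_\pm}.
\end{equation}
The last sum is $\lesssim m$ if $|f(\pm h)|\le m(\pm h)$. By \eqref{geo}, the weights
\[
r^pE\quad(|p|\le2),\qquad E(y)=e^{-c_1(h-|y|)/4},
\]
are slow. All of this applies to $L_{\wt\e}$ as well, with the corresponding quantities $\wt\rho$, $\wt r$, $\wt D$.

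\subsection{Estimates for the boundary layer}
Let
\[
\Phi_\pm(y)=\f{\sinh\alpha(h\pm y)}{\sinh2\alpha h},\qquad d_\pm(y)=\min\{h\mp y,1\}.
\]
Then $d=d_+d_-$, and on every $\Gamma_\tau$
\begin{equation}\label{Phi}
|\Phi_\pm|\lesssim d_\mp e^{-(h\mp y)},\qquad|\Phi_\pm'|\lesssim e^{-(h\mp y)}.
\end{equation}
If $\va''-\alpha^2\va=w$ and $\va(\pm h)=0$, then
\begin{equation}\label{green}
\int_Iw\,\Phi_\pm\,dy=\pm\va'(\pm h).
\end{equation}

We take two facts about the unstratified flow from the literature. Let $A_0(z)=\int_{e^{i\pi/6}z}^\infty \mathrm{Ai}(t)\,dt$, where $\mathrm{Ai}$ is the Airy function.

\begin{lemma}\label{lemR}
\textup{(i) (Romanov \cite{Ro}.)} If $\nu,k>0$ and $\Re s\ge0$, then the problem
$(s+iky-\nu\Delta_k)\Delta_k\psi=0$, $\psi(\pm1)=\psi'(\pm1)=0$, has only the zero solution.

\textup{(ii) (\cite{Ro,CLWZ}; see also the appendix of \cite{CWZ}.)} There are $\delta_0,c>0$ such that, for $\Im z\le\delta_0$, we have $A_0(z)\ne0$ and
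\[
\Big|\f{A_0'(z)}{A_0(z)}\Big|\lesssim(1+|z|)^{\f12},\qquad\Re\f{A_0'(z)}{A_0(z)}\le-\max\Big\{\f13,\,c(1+|z|)^{\f12}\Big\}.
\]
\end{lemma}

The next lemma is a version of the Airy corrector estimates of \cite{Ro,CLWZ}. We need it uniformly in all parameters, and with the factor $\wh\e$ in the interaction between the two walls.

\begin{lemma}\label{lemB}
Let $c_0$ be small enough. If $L_\e w=0$ and $M_\pm=|\int_Iw\,\Phi_\pm\,dy|$, then
\[
\delta_\pm|w(\pm h)|\lesssim M_\pm+\wh\e M_\mp .
\]
\end{lemma}

\begin{proof}
We work on the real axis. Let $Z(y)=(y-\la-i\e^3\alpha^2)/\e$, so that $\Im Z\le c_0\le\delta_0$. Put $q=\e^{-1}(1+|Z|)^{\f12}$ and $q_0=\min_{\bar I}q$. Then $\max\{\e^{-1},\alpha\}\le q\le\delta^{-1}$. Define
\[
g_-(y)=\f{A_0(Z(y))}{A_0(Z(-h))},\qquad \overline{g_+(y)}=\f{A_0(-\overline{Z(y)})}{A_0(-\overline{Z(h)})},\qquad W_\pm=\pm g_\pm'.
\]
Since $A_0'''(z)=izA_0'(z)$, we have $L_\e W_\pm=0$. By Lemma \ref{lemR}(ii),
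\begin{equation}\label{g}
|g_\pm(y)|\le e^{-a(h\mp y)},\qquad\delta|W_\pm|\lesssim|g_\pm|,\qquad a=\max\Big\{\f1{3\e},cq_0\Big\}.
\end{equation}
Integration by parts gives
\begin{equation}\label{mat}
\int_IW_\pm\Phi_\pm=1\mp\int_Ig_\pm\Phi_\pm',\qquad\int_IW_\pm\Phi_\mp=-g_\pm(\mp h)\mp\int_Ig_\pm\Phi_\mp'.
\end{equation}
Let $R\ge1$ be a large absolute constant.

\smallskip\noindent\textsl{Case 1: $hq_0\ge R$.} Then $q_0\ge1$, because $h=1$ or $\alpha=1$. Hence $q_0\ge1/\wh\e$. As $\Phi_+'\ge0$ has integral $1$, the diagonal entries in \eqref{mat} have modulus at most $2$ and at least
\[
\int_I(1-e^{-a(h-y)})\Phi_+'\,dy\ge(1-e^{-a})\Phi_+(h-1)\gtrsim1 .
\]
By \eqref{Phi} and \eqref{g}, the numbers $|g_\pm(\mp h)|$ and the off-diagonal entries are bounded by
\[
e^{-2ah}+C\int_Ie^{-a(h-y)-(h+y)}dy\lesssim\f1{hq_0}\le\min\{\wh\e,R^{-1}\}.
\]
We fix $R$ so that the determinant is bounded away from zero. Then $w=a_+W_++a_-W_-$ with $|a_\pm|\lesssim M_\pm+\wh\e M_\mp$. By \eqref{g}, $\delta_\pm|w(\pm h)|\lesssim|a_\pm|+\wh\e|a_\mp|$, which gives the claim.

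\smallskip\noindent\textsl{Case 2: $hq_0<R$.} Put $\beta=\e^{-3}$ and $\Lambda=\beta\la$. The equation reads
\[
w''=(\alpha^2+i\beta y-i\Lambda)w .
\]
Here $h\le R$, $\beta\le R^3$, $|\Lambda|\le\beta h+\alpha^2+q_0^2\le3R^4$ and $\Im\Lambda\ge-c_0R^2$. Let $\mathcal D$ be the determinant of the map
\[
(w(0),w'(0))\mapsto\Big(\int_Iw\Phi_+,\int_Iw\Phi_-\Big).
\]
It is continuous in $(h,\alpha,\beta,\Lambda)$ up to $\beta=0$, and up to $\alpha=0$, where $h=1$ and $\Phi_\pm=\f{1\pm y}2$. We claim that $\mathcal D\ne0$ whenever $\Im\Lambda\ge0$, including these limits.

If $\mathcal D=0$, then by \eqref{green} there is a solution $w=\va''-\alpha^2\va\ne0$ with $\va\in H^2_0(I)$. For $\alpha,\beta>0$ this contradicts Lemma \ref{lemR}(i). In all cases, testing the equation with $\va$ and taking real parts gives
\[
\|w\|_{L^2}^2\le\beta\Big|\int_I\va'\bar\va\,dy\Big|.
\]
This excludes $\beta=0$. If $\alpha=0$, Fourier series on $(-1,1)$ give $|\int\va'\bar\va|\le\pi^{-3}\|\va''\|_{L^2}^2$. So $\beta\ge\pi^3$, and $a\ge\pi/3>1$ in \eqref{g}. For each of $W_\pm$, the modulus of the diagonal entry in \eqref{mat} then exceeds that of the off-diagonal entry by at least $(1-e^{-2a})(1-a^{-1})>0$. Thus $\mathcal D\ne0$, and the claim is proved.

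By compactness, $|\mathcal D|\gtrsim1$ throughout Case 2 if $c_0$ is small. Hence $|w(\pm h)|\lesssim M_++M_-$. This suffices, because $\delta_\pm\le1$ and $\wh\e\ge R^{-1}$.
\end{proof}

\subsection{Estimates for the coupled system}
For a solution of \eqref{S}, with no boundary condition imposed, we set
\begin{equation}\label{B}
B=\sum_\pm\Big(|\va(\pm h)|+r_\pm|\va'(\pm h)|+r_\pm|\theta(\pm h)|\Big),\qquad\wh J=\f{|J|}{(1+\e^3)(1+\wt\e^{\,3})}.
\end{equation}

\begin{proposition}\label{propC}
For $0<\sigma\le\f12$ there is $J_\sigma\in(0,1]$, depending only on $\sigma$, with the following property. If $\wh J\le J_\sigma$, every solution of \eqref{S} satisfies
\[
|\va|+r|\va'|\le C\wh\e^{\,-\sigma}BE\quad\text{on }\Gamma_{\tau_0},\qquad r_\pm\delta_\pm|w(\pm h)|\le C\wh\e^{\,-\sigma}B .
\]
The constant $C$ depends only on $\sigma$ and $\nu/\mu$.
\end{proposition}

\begin{proof}
We work on $\Gamma=\Gamma_{\tau_0}$. By \eqref{geo} and $|\rho'|\le2$,
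\begin{equation}\label{rd}
d\lesssim\min\{r,\wt r\},\qquad r(y)\sim r_\pm+d(y)\quad\text{for }\pm y\ge0 .
\end{equation}
Let
\[
\va_0=\va-\sum_\pm\va(\pm h)\Phi_\pm,\qquad m=r^{\sigma-1}E,\qquad N=\sup_\Gamma\f{|\va_0'|+|\va_0|/d}{m}<\infty .
\]
We follow the loop $\va\to\theta\to w\to\va$ once.

\smallskip\noindent\textsl{Step 1: the temperature.} Let $m_*=\max\{r,\wt r\}^{\sigma-1}E\le m$. This weight is slow for $L_{\wt\e}$, because $\max\{\rho,\wt\rho\}\ge\wt\e$ and $|y-y'|\le\wt\e\wt D(y,y')$. Considering $r\le\wt r$ and $r\ge\wt r$ separately, we see from \eqref{rd} that $d\,m\lesssim\wt r\,m_*$.

The functions $r$ and $\wt r$ are comparable, with constants depending on $\nu/\mu$. So we can choose $\wt B=C(\nu/\mu)\wh\e^{\,-\sigma}B\ge B$ such that
\[
BE\le\wt B\,\wt r\,m_*,\qquad B/r_\pm\le\wt B\,m_*(\pm h).
\]
This is the only place where $\nu/\mu$ enters. By \eqref{Phi} and $(1+\wt\e^{\,3})\wt r\le2\wt\rho$,
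\[
|L_{\wt\e}\,\theta|\lesssim|J|(Nd\,m+BE)\lesssim\f{|J|(N+\wt B)}{1+\wt\e^{\,3}}\,\wt\rho\,m_* .
\]
Now \eqref{slow} gives
\[
|\theta|\lesssim(1+\e^3)Km\lesssim K\rho\,\f mr,\qquad K:=\wh JN+\wt B .
\]

\smallskip\noindent\textsl{Step 2: the vorticity.} Write $w=w_1+w_2$, where $L_\e w_1=i\theta$, $w_1(\pm h)=0$ and $L_\e w_2=0$. By \eqref{slow},
\begin{equation}\label{w1}
|w_1|\lesssim Kr^{\sigma-2}E .
\end{equation}
By Cauchy's theorem, \eqref{Phi} and \eqref{rd},
\[
\Big|\int_Iw_1\Phi_\pm dy\Big|=\Big|\int_\Gamma w_1\Phi_\pm dz\Big|\lesssim K\Big(\int_0^1(r_\pm+t)^{\sigma-2}dt+1+\int_0^1t^{\sigma-1}dt\Big)\lesssim Kr_\pm^{\sigma-1}.
\]
The three terms come from the wall $\pm h$, the interior, and the opposite wall. By \eqref{green} we also have
\[
\Big|\int_Iw\,\Phi_\pm dy\Big|=|\va_0'(\pm h)|\lesssim B/r_\pm\le Kr_\pm^{\sigma-1}.
\]
We apply Lemma \ref{lemB} to $w_2$ and use $\wh\e\,r_\mp^{\sigma-1}\le1$. This yields
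\begin{equation}\label{wb}
\delta_\pm|w(\pm h)|\lesssim Kr_\pm^{\sigma-1}=Km(\pm h).
\end{equation}
Since $m$ is slow, Lemma \ref{lemA} and \eqref{int} then give
\begin{equation}\label{w2}
\int_I\f{|w_2|}{m}\,dy\lesssim K\sum_\pm\int_I\delta_\pm^{-1}e^{-c_1D_\pm/2}dy\lesssim K .
\end{equation}

\smallskip\noindent\textsl{Step 3: the stream function.} We have $\va_0(z)=\int_\Gamma G(z,\zeta)w(\zeta)d\zeta$. Here $G$ is symmetric, and for $z=z(y)$, $\zeta=z(y')$ with $y<y'$,
\[
G(z,\zeta)=-\f{\sinh\alpha(h+z)\,\sinh\alpha(h-\zeta)}{\alpha\sinh2\alpha h},\qquad|\pa_zG|+\f{|G|}{d(y)}\lesssim e^{-|y-y'|}\f{d_+(y')}{d_+(y)} .
\]
The last quotient is at most $1$. It is also $\lesssim r(y')/r(y)$, by \eqref{rd}. Indeed, if $0\le y<y'$, it is at most $\f{r_++d(y')}{r_++d(y)}$. If $y<0\le y'$, it equals $d(y')\lesssim r(y')$. If $y<y'<0$, then $r(y')\gtrsim r(y)$. The case $y'<y$ is symmetric. Therefore
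\[
(|\va_0'|+|\va_0|/d)(y)\lesssim\int_Ie^{-|y-y'|}\min\Big\{1,\f{r(y')}{r(y)}\Big\}|w|(y')\,dy' .
\]
Note that $e^{-|y-y'|/2}E(y')\le E(y)$. By \eqref{w1} and \eqref{rd}, the contribution of $w_1$ is
\[
\lesssim KE(y)\Big(1+\int_0^\infty\min\Big\{1,\f t{r(y)}\Big\}t^{\sigma-2}dt\Big)\lesssim Km(y).
\]
The kernel is at most $m(y)/m(y')$, so by \eqref{w2} the contribution of $w_2$ is $\lesssim Km(y)$ too.

We have shown that $N\le C_\sigma(\wh JN+\wt B)$, where $C_\sigma$ depends only on $\sigma$. If $2C_\sigma J_\sigma\le1$, then $N+K\lesssim\wt B$. The proposition follows from this, \eqref{Phi}, \eqref{rd} and \eqref{wb}.
\end{proof}

\subsection{The critical Rayleigh number}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Take $J_0=J_{1/2}$. By \eqref{scal}, $\e^3\ge\nu$ and $\wt\e^{\,3}\ge\mu$, so $\wh J\le J_0$. A solution of \eqref{eig} has $B=0$. If \eqref{im} holds, Proposition \ref{propC} gives $\va=0$ on $\Gamma_{\tau_0}$. Then $\va\equiv0$ by analyticity, and $\theta\equiv0$ by \eqref{S}.

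(2) Let $k=1$, let $s>0$ be large, and put $H=1-\pa_y^2$, $\vartheta=-i\theta$. Then \eqref{eig} reads $\mathcal A\psi=\vartheta$, $\mathcal B\vartheta=-J\psi$, where
\[
\mathcal A=(s+iy+\nu H)H,\qquad\mathcal B=s+iy+\mu H .
\]
These operators act in $L^2(-1,1)$, with form domains $H^2_0$ and $H^1_0$. So $s$ is an eigenvalue of \eqref{eig} if $-1/J$ is an eigenvalue of the compact operator $\mathcal A^{-1}\mathcal B^{-1}$.

Let $\mathcal A_0,\mathcal B_0$ be the positive operators obtained by deleting $iy$, and let $Q=\mathcal B_0^{-1/2}\mathcal A_0^{-1/2}$. Since $|\langle yHf,g\rangle|\le2\|f\|_{H^1}\|g\|_{H^1}$,
\[
\mathcal A^{-1}=\mathcal A_0^{-\f12}(1+P_1)^{-1}\mathcal A_0^{-\f12},\quad\mathcal B^{-1}=\mathcal B_0^{-\f12}(1+P_2)^{-1}\mathcal B_0^{-\f12},\quad\|P_j\|\le\f2s .
\]
Thus $\mathcal A^{-1}\mathcal B^{-1}$ has the same nonzero eigenvalues, with multiplicities, as
\[
\mathcal K=Q(1+P_1)^{-1}Q^*(1+P_2)^{-1}.
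\]

Let $t_1\ge t_2$ be the two largest eigenvalues of $QQ^*$. Let $b=1+\pi^2$, the second Dirichlet eigenvalue of $H$. Enlarging the domain of the form $s\|f\|_{H^1}^2+\nu\|Hf\|_{L^2}^2$ to $H^2\cap H^1_0$ can only increase $\mathcal A_0^{-1}$. So the min-max principle gives
\[
t_2\le t_*:=\big((sb+\nu b^2)(s+\mu b)\big)^{-1}.
\]
For $f=1+\cos\pi y\in H_0^2$ we have $\|f\|_{L^2}^2=3$, $\|f\|_{H^1}^2=2+b\le\f32b$ and $\|Hf\|_{L^2}^2=2+b^2\le\f32b^2$. Hence
\[
s^{-2}\ge t_1=\|Q\|^2\ge\f{\|f\|_{L^2}^4}{\langle\mathcal A_0f,f\rangle\langle\mathcal B_0f,f\rangle}\ge2t_* .
\]
We also have $\|\mathcal K-QQ^*\|\lesssim t_1/s$. It follows that there is an absolute constant $s_0$ such that, for $s\ge s_0$, the disc $|t-t_1|<t_1/4$ contains exactly one eigenvalue $t(s)$ of $\mathcal A^{-1}\mathcal B^{-1}$. This eigenvalue is simple and continuous in $s$. It is real, because $\mathcal A$ and $\mathcal B$ commute with $f(y)\mapsto\overline{f(-y)}$.

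Finally, $1/t(s_0)\le C_0(1+\nu)(1+\mu)$ for an absolute constant $C_0$, and $1/t(s)\to\infty$ as $s\to\infty$. So every $-J\ge C_0(1+\nu)(1+\mu)$ equals $1/t(s)$ for some $s\ge s_0$.
\end{proof}

\section{Space-time estimates of the linearized Boussinesq equations}\label{sec3}

From now on $\sigma\in(0,\f12)$ and $\nu/\mu$ are fixed, and constants may depend on both. We assume $\nu\le1$ and $|J|\le J_1$, where $J_1\le\min\{J_0,J_\sigma,\sigma/2\}$ is small. Put
\[
\nu_*=\min\{\nu,\mu\},\quad\gamma_0=\tfrac12c_0\nu_*^{\f13},\quad\kappa_k=(\nu k^2)^{\f13}+\nu k^2,
\]
and $[k]=\min\{\max\{|k|,1\},\nu^{-\f12}\}$. For $k\in\bbZ\setminus\{0\}$ we use the norm
\begin{align*}
\|U\|_{X_k}={}&\|e^{\gamma_0t}U\|_{L^\infty L^2}+\kappa_k\|e^{\gamma_0t}U\|_{L^1L^2}\\
&+\nu^{\f12}\|e^{\gamma_0t}\na_kU\|_{L^2L^2}+|k|^{-\f12}\|e^{\gamma_0t}u^2\|_{L^2L^\infty}.
\end{align*}
Let $S_k(t)$ be the semigroup of the linear part of \eqref{pert} on the $k$-th mode. It acts on the space of $U\in L^2(-1,1)$ with $\na_k\cdot u=0$ and $u^2(\pm1)=0$. The goal of this section is the following bound.

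\begin{proposition}\label{propL}
For every $k\in\bbZ\setminus\{0\}$,
\[
\|S_k(t)U_{in}\|_{X_k}\lesssim\nu^{-2\sigma}\nu^{-\f13}[k]^{-\f23}\|U_{in}\|_{L^2}.
\]
If $U_{in}\in H^1_0$, then also $\|S_k(t)U_{in}\|_{X_k}\lesssim\nu^{-2\sigma}|k|^{-1}\|\na_kU_{in}\|_{L^2}$.
\end{proposition}

By conjugation we may take $k\ge1$. The main case is $\nu_*k^2\le3$, which we assume in the next two subsections. In the scaling \eqref{scal} we then have $\alpha=1$, $h=k$ and $\wt\e\sim\e=(\nu k^2)^{\f13}\lesssim1$. Time is unchanged, $U=(-\va',i\va,\theta)$, and
\begin{equation}\label{evol}
\begin{aligned}
&(\pa_t+iy-\e^3(\pa_y^2-1))w=i\theta,\qquad w=\va''-\va,\\
&(\pa_t+iy-\wt\e^{\,3}(\pa_y^2-1))\theta=-iJ\va .
\end{aligned}
\end{equation}
Let $\gamma=c_0\min\{\e,\wt\e\}\ge2\gamma_0$. As Bedrossian and He \cite{BH} do for the Navier--Stokes equations, we split the solution into a solution on the whole line and a boundary corrector.

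\subsection{Estimates for the boundary corrector}

\begin{lemma}\label{lemD}
If $J_1$ is small enough and \eqref{im} holds, every solution of \eqref{S} satisfies
\[
\|(\va,\va',\theta)\|_{L^p(I)}\le C_p\,\e^{-2\sigma}\e^{\f1p-1}B,\qquad1<p\le2 .
\]
\end{lemma}

\begin{proof}
Write $r_\tau$ for the function $r$ on $\Gamma_\tau$, and let $n(\tau)=\sup_{\Gamma_\tau}|\va|/E$. By \eqref{geo} and $|z_\tau-z_0|=\tau d$,
\begin{equation}\label{rt}
r_\tau\gtrsim r_0+\tau d\gtrsim\e+\tau d .
\end{equation}
We apply \eqref{slow} first to $\theta$ and then to $w$, and bound $w(\pm h)$ by Proposition \ref{propC}. On $\Gamma_\tau$ this gives
\begin{equation}\label{tht}
|\theta|\lesssim(|J|n(\tau)+B)\f E{r_\tau},\qquad|w|\lesssim(|J|n(\tau)+B)\f E{r_\tau^2}+\e^{-\sigma}B\sum_\pm\f{e^{-c_1D_\pm}}{r_\pm\delta_\pm}.
\end{equation}
By \eqref{geo}, $d\le h\mp y\le\delta_\pm D_\pm(1+2D_\pm)^{\f12}$. Since $E/r_\tau$ is slow, it follows that
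\begin{equation}\label{dw}
d\,|w|\lesssim(|J|n(\tau)+B)\f{E\,d}{r_\tau^2}+\e^{-\sigma}B\f E{r_\tau}.
\end{equation}

Fix $y$, and let $z_*=z_{\tau_0}(y)$ and $z=z_\tau(y)$. We integrate $\va''-\va=w$ along the vertical segment between these points:
\begin{equation}\label{voc}
\va(z)=\cosh(z-z_*)\va(z_*)+\sinh(z-z_*)\va'(z_*)+\int_{z_*}^z\sinh(z-\zeta)w(\zeta)d\zeta .
\end{equation}
For purely imaginary $\zeta$ we have $|\cosh\zeta|\le1$ and $|\sinh\zeta|\le|\zeta|$. So Proposition \ref{propC} and $d\lesssim r_{\tau_0}$ give
\[
|\va(z_\tau)|\lesssim\e^{-\sigma}BE+\int_\tau^{\tau_0}\tau'd^2|w(z_{\tau'})|\,d\tau' .
\]
By \eqref{rt}, $\tau d^2/r_\tau^2\lesssim(\tau+\e)^{-1}$ and $\tau d/r_\tau\lesssim1$. Inserting \eqref{dw} and using $\log(1+\e^{-1})\lesssim\e^{-\sigma}$, we obtain
\[
n(\tau)\le C\e^{-\sigma}B+C|J|\int_\tau^{\tau_0}\f{n(\tau')}{\tau'+\e}\,d\tau' .
\]
If $CJ_1\le\sigma$, Gronwall's inequality gives $n(\tau)\lesssim\e^{-2\sigma}B$ for all $\tau\in[0,\tau_0]$.

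Next we differentiate \eqref{voc} in $z$ and take $\tau=0$. By \eqref{rt} and \eqref{dw},
\[
|\va'(y)|\lesssim\e^{-2\sigma}BE\Big(\f1{r_0}+\int_0^{\tau_0}\f{d(y)}{(r_0+\tau d(y))^2}\,d\tau\Big)\lesssim\e^{-2\sigma}B\f E{r_0}.
\]
The same bound holds for $\va$ and, by \eqref{tht}, for $\theta$. Since $r_0\gtrsim\min\{1,|y-\Re\la|+\e\}$ and $\|E\|_{L^p(I)}\lesssim1$, we have $\|E/r_0\|_{L^p(I)}\le C_p\e^{\f1p-1}$.
\end{proof}

\subsection{Estimates on the whole line}
Let $\va_{in},\theta_{in}\in C_c^\infty(I)$, extended by zero. Let $U^\infty=(-\pa_y\va^\infty,i\va^\infty,\theta^\infty)$ be the solution of \eqref{evol} on $\bbR$ with these data. With $\wh{\ }$ denoting the Fourier transform in $y$, put
\[
b(\eta)=\e^{-2\sigma}\min\{\langle\eta\rangle,\e^{-1}\}|\wh U_{in}(\eta)|,\qquad M=\|b\|_{L^2}.
\]
For $\Im\la=-\gamma$, let $B(\la)$ be the quantity \eqref{B} formed from the Laplace transform $\int_0^\infty e^{i\la t}(\va^\infty,\theta^\infty)\,dt$.

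\begin{lemma}\label{lemW}
We have $\e^{\f12}\|e^{\gamma t}U^\infty\|_{L^2L^2}\lesssim M$ and
\[
\|e^{\gamma t}U^\infty\|_{L^2H^{\sigma-\f12}(\bbR)}+\|B\|_{L^2(\bbR-i\gamma)}\lesssim\e^{-\sigma}M .
\]
\end{lemma}

\begin{proof}
Let $\xi=\eta-t$, and let $W,\Theta,V$ be the Fourier transforms of $w^\infty,\theta^\infty,U^\infty$ at $(t,\xi)$. As functions of $(t,\eta)$ they satisfy
\[
\pa_tW=-\e^3\langle\xi\rangle^2W+i\Theta,\qquad\pa_t\Theta=-\wt\e^{\,3}\langle\xi\rangle^2\Theta+\f{iJW}{\langle\xi\rangle^2},
\]
and $V=(i\xi\langle\xi\rangle^{-2}W,-i\langle\xi\rangle^{-2}W,\Theta)$. In particular,
\begin{equation}\label{dV}
|\pa_tV|\lesssim(\langle\xi\rangle^{-1}+\e^3\langle\xi\rangle^2)|V| .
\end{equation}

Let $a=\f{1+\sigma}{1+|\xi|}$ for $\xi>0$ and $a=\f{\sigma}{1+|\xi|}$ for $\xi\le0$. As $t$ increases, $a$ jumps down at $\xi=0$. Elsewhere $\pa_ta+|J|\langle\xi\rangle^{-2}\le a^2$, because $2|J|\le\sigma$. So $Q=|\Theta|+a|W|\sim|V|$ satisfies
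\[
\pa_tQ\le\big(a-\min\{\e,\wt\e\}^3\langle\xi\rangle^2\big)Q .
\]
Moreover,
\[
\exp\int_0^ta\lesssim\min\{\langle\eta\rangle,\langle t\rangle\}\langle t\rangle^{2\sigma},\qquad\int_0^t\langle\xi\rangle^2\gtrsim t(\langle\eta\rangle^2+t^2).
\]
We have $\langle t\rangle\lesssim\e^{-1}\langle\e t\rangle$, and half of the factor $e^{-c\e^3t^3}$ absorbs $\langle\e t\rangle^2e^{2\e t}$. Hence $\mathcal V=e^{\gamma t}|V|$ obeys
\begin{equation}\label{V}
\mathcal V\lesssim\e^{-2\sigma}\min\{\langle\eta\rangle,\langle t\rangle,\e^{-1}\}\,e^{-\e t-c\e^3t(\langle\eta\rangle^2+t^2)}|\wh U_{in}(\eta)|\le b(\eta)e^{-\e t}.
\end{equation}
Both bounds on $U^\infty$ follow, since $\int_0^\infty\langle\eta-t\rangle^{2\sigma-1}e^{-2\e t}dt\lesssim\e^{-2\sigma}$. By the Cauchy--Schwarz inequality, the bound in $H^{\sigma-\f12}$ implies
\begin{equation}\label{V1}
\Big\|\int\langle\xi\rangle^{-1}\mathcal V\,d\eta\Big\|_{L^2_t}\lesssim\e^{-\sigma}M .
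\end{equation}
By Plancherel's theorem, this controls the terms $|\va(\pm h)|$ in $B$.

For the other terms, let $y_0=\pm h$ and
\[
f(t)=e^{\gamma t+iy_0t}U^\infty(t,y_0)=\f1{2\pi}\int e^{i\eta y_0}e^{\gamma t}V\,d\eta .
\]
The Laplace transform of $U^\infty(\cdot,y_0)$ is $\int_0^\infty e^{i(\Re\la-y_0)t}f\,dt$, and $r_\pm\lesssim\e+\min\{1,|\Re\la-y_0|\}$. Split $f$ with a smooth cutoff which equals $1$ on $[0,1]$ and vanishes for $t\ge2$. Plancherel's theorem then bounds the remaining part of $\|B\|_{L^2}$ by a multiple of
\[
\e\|f\|_{L^2(0,\infty)}+\|f\|_{L^2(0,2)}+\|f'\|_{L^2(1,\infty)} .
\]
In view of \eqref{dV} and \eqref{V1}, it is enough to prove that
\[
\Big\|\int\Pi\,\mathcal V\,d\eta\Big\|_{L^2_t}\lesssim M,\qquad\Pi=\e+\mathbf 1_{t\le2}+\e^3\langle\xi\rangle^2\mathbf 1_{t\ge1}.
\]

For $|\eta|\le\e^{-1}$ we have $\e^3\langle\xi\rangle^2\lesssim\e\langle\e t\rangle^2$. So \eqref{V} gives
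\[
\int_{|\eta|\le\e^{-1}}\Pi\,\mathcal V\,d\eta\lesssim\int_{|\eta|\le\e^{-1}}\Big(\e e^{-\e t}+\f{\mathbf 1_{t\le2}}{\langle\eta\rangle}\Big)b\,d\eta\lesssim(\e^{\f12}e^{-\e t}+\mathbf 1_{t\le2})M .
\]
For $|\eta|>\e^{-1}$ we use $\Pi\min\{\langle t\rangle,\e^{-1}\}\lesssim1+\e^3t(\langle\eta\rangle^2+t^2)$. Then \eqref{V} gives
\[
\int_{|\eta|>\e^{-1}}\Pi\,\mathcal V\,d\eta\lesssim\e e^{-\e t}\int b\,e^{-c\e^3t\eta^2/2}d\eta\lesssim\e^{\f14}t^{-\f14}e^{-\e t}M .
\]
Both right-hand sides have $L^2_t$ norm $\lesssim M$.
\end{proof}

\subsection{Estimates in the channel}

\begin{proof}[Proof of Proposition \ref{propL}]
In the original variables, $U=S_k(t)U_{in}$ satisfies
\begin{equation}\label{en}
\f12\f d{dt}\|U\|_{L^2}^2+\nu_*\|\na_kU\|_{L^2}^2\le\Big|\int\overline{u^2}\big((1-J)\theta-u^1\big)dy\Big| .
\end{equation}

\smallskip\noindent\textsl{High frequencies: $\nu_*k^2>3$.} The right-hand side is at most $\f32\|U\|_{L^2}^2$. Hence
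\[
\f d{dt}\|U\|_{L^2}^2+\nu_*\|\na_kU\|_{L^2}^2\le0 .
\]
We have $\gamma_0\le\nu_*k^2/4$ and $\kappa_k\sim\nu_*k^2$. Also $\|u^2\|_{L^\infty}\lesssim k^{\f12}\|u\|_{L^2}$, because $\pa_yu^2=-iku^1$. It follows that $\|U\|_{X_k}\lesssim\|U_{in}\|_{L^2}$, which implies both claims.

\smallskip\noindent\textsl{Low frequencies: $\nu_*k^2\le3$.} We use the variables of \eqref{evol}. By density we may take $\va_{in},\theta_{in}\in C_c^\infty(I)$. The generator of $S_k$ is a bounded perturbation of a negative self-adjoint operator with compact resolvent. So its eigenvalues determine the growth bound of $S_k$, and by Theorem \ref{thm1} this bound is less than $-\gamma$.

We can therefore take the Laplace transform of $U^b=U-U^\infty|_I$ on the line $\Im\la=-\gamma$. Since $U^b|_{t=0}=0$, the transform solves \eqref{S}. Since $U$ vanishes at the walls, its boundary size \eqref{B} is $B(\la)$.

Extend $U$ and $U^b$ by zero to $\bbR$. Multiplication by $\mathbf 1_I$ is bounded on $H^{\sigma-\f12}(\bbR)$, uniformly in $h$. Also $L^p\subset H^{\sigma-\f12}$ for $\f1p=1-\sigma$. We apply Lemma \ref{lemD} with this $p$ and with $p=2$. Plancherel's theorem in the Hilbert spaces $H^{\sigma-\f12}$ and $L^2$, together with Lemma \ref{lemW}, gives
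\begin{equation}\label{key}
\|e^{\gamma t}U\|_{L^2H^{\sigma-\f12}}+\e^{\f12}\|e^{\gamma t}U\|_{L^2L^2}\lesssim\e^{-4\sigma}M .
\end{equation}

As $\va(\pm h)=0$, the identity $u=(-\va',i\va)$ holds on all of $\bbR$. Thus
\[
\|\va\|_{L^\infty}+\|\va\|_{H^{\f12-\sigma}}\lesssim\|\va\|_{H^{\f12+\sigma}}\lesssim\|U\|_{H^{\sigma-\f12}} .
\]
By duality, \eqref{en} becomes in the present variables
\[
\f d{dt}\|U\|_{L^2}^2+c\e^3\|U\|_{H^1}^2\lesssim\|U\|_{H^{\sigma-\f12}}^2 .
\]
We multiply by $e^{2\gamma t}$, integrate, and use \eqref{key} and $\|U_{in}\|_{L^2}\lesssim M$. For the $L^1_t$ norm we use \eqref{key}, $\gamma_0\le\gamma/2$ and the Cauchy--Schwarz inequality. The result is
\begin{align*}
&\|e^{\gamma t}U\|_{L^\infty L^2}+\e\|e^{\gamma_0t}U\|_{L^1L^2}+\e^{\f32}\|e^{\gamma t}U\|_{L^2H^1}+\|e^{\gamma t}u^2\|_{L^2L^\infty}\\
&\qquad\lesssim\e^{-4\sigma}M\lesssim\e^{-6\sigma}\min\{\e^{-1}\|U_{in}\|_{L^2},\|U_{in}\|_{H^1}\}.
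\end{align*}
The norms of $L^2(I)$ and $H^1(I)$ equal $k^{\f12}\|\cdot\|_{L^2}$ and $k^{-\f12}\|\na_k\cdot\|_{L^2}$ in the original variable. Since $\e\sim\kappa_k$, $\e^{-6\sigma}\le\nu^{-2\sigma}$ and $\e^{-1}\le\nu^{-\f13}[k]^{-\f23}$, the proposition follows.
\end{proof}

\section{Nonlinear stability}\label{sec4}

For data as in Theorem \ref{thm2}, the two-dimensional system \eqref{pert} has a unique global solution, which lies in $C([0,T];H^1_0)\cap L^2(0,T;H^2)$ for every $T$. This is classical, so only the estimates need proof. In this section all time norms are taken over $(0,T)$. Set $E_k=\|U_k\|_{X_k}$ for $k\ne0$, and
\[
E_0=\|U_0\|_{L^\infty L^2}+\nu^{\f12}\|\pa_yU_0\|_{L^2L^2},\qquad\mathcal E(T)=\sum_{k\in\bbZ}[k]^{\f14}E_k .
\]
The weight $[k]^{\f14}$ is the counterpart of $|D_x|^{\f16}$ in \cite{MZZ}.

\begin{proposition}\label{propN}
For every $k\in\bbZ$, uniformly in $T$,
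\[
[k]^{\f14}E_k\lesssim\nu^{-2\sigma}\langle k\rangle^{-\f34}\|\na_kU_{in,k}\|_{L^2}+\nu^{-\f56-2\sigma}\sum_{l+j=k}[l]^{\f14}E_l\,[j]^{\f14}E_j .
\]
\end{proposition}

\begin{proof}
The $k$-th mode of $u\cdot\na U$ is
\[
\mathcal N_k=\sum_{l+j=k}\big(iju^1_lU_j+u^2_l\pa_yU_j\big),\qquad\text{where }u^2_0=0 .
\]
The Leray projection is bounded on $L^2$. So for $k\ne0$, Duhamel's formula, Minkowski's inequality and Proposition \ref{propL} give
\begin{equation}\label{duh}
E_k\lesssim\nu^{-2\sigma}\Big(\langle k\rangle^{-1}\|\na_kU_{in,k}\|_{L^2}+\nu^{-\f13}[k]^{-\f23}\|e^{\gamma_0t}\mathcal N_k\|_{L^1L^2}\Big).
\end{equation}
The functions $u^1_0$ and $\theta_0$ solve Dirichlet heat equations forced by the corresponding components of $-\mathcal N_0$. By the energy estimate, \eqref{duh} holds for $k=0$ too.

We now collect the bounds needed for $\mathcal N_k$. For $j\ne0$, interpolation between $L^1_t$ and $L^\infty_t$ gives
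\begin{align*}
|j|\,\|e^{\gamma_0t}U_j\|_{L^2L^2}&\le|j|\kappa_j^{-\f12}E_j\le\nu^{-\f16}[j]^{\f23}E_j,\\
|j|\,\|e^{\gamma_0t}U_j\|_{L^{4/3}L^2}&\le|j|\kappa_j^{-\f34}E_j\le\nu^{-\f14}[j]^{\f12}E_j .
\end{align*}
From $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|\pa_yf\|_{L^2}$ we get $\|u^1_0\|_{L^4L^\infty}\lesssim\nu^{-\f14}E_0$ and, for $l\ne0$,
\begin{equation}\label{uinf}
\|e^{\gamma_0t}u_l\|_{L^2L^\infty}\lesssim\kappa_l^{-\f14}\nu^{-\f14}E_l\le\nu^{-\f13}[l]^{-\f16}E_l .
\end{equation}
We also have
\begin{equation}\label{u2}
\|e^{\gamma_0t}u^2_l\|_{L^2L^\infty}\lesssim[l]^{\f12}E_l .
\end{equation}
For $|l|\le\nu^{-\f12}$ this is part of the definition of $E_l$, and for $|l|>\nu^{-\f12}$ it is \eqref{uinf}. Finally, $\|\pa_yU_j\|_{L^2L^2}\le\nu^{-\f12}E_j$ for all $j$.

Every nonvanishing term of $\mathcal N_k$ contains a nonzero mode, which carries the factor $e^{\gamma_0t}$. So H\"older's inequality yields
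\begin{equation}\label{Nk}
\|e^{\gamma_0t}\mathcal N_k\|_{L^1L^2}\lesssim\nu^{-\f12}\sum_{l+j=k}\big([l]^{-\f16}[j]^{\f23}+[l]^{\f12}\big)E_lE_j .
\end{equation}
If $l+j=k$, then $[j]\le2[k][l]$ and $[l]\le2[k][j]$. Hence
\[
[k]^{\f14-\f23}\big([l]^{-\f16}[j]^{\f23}+[l]^{\f12}\big)\lesssim[l]^{\f14}[j]^{\f14}.
\]
Inserting \eqref{Nk} into \eqref{duh} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\sum_k\|\mathcal N_k\|_{L^1L^2}\lesssim\|U\|_{L^2H^2}^2<\infty$. So \eqref{duh} shows that $\mathcal E(T)$ is finite. By dominated convergence it is continuous in $T$, and $\mathcal E(0+)\lesssim\|U_{in}\|_{H^1}$.

We sum Proposition \ref{propN} over $k$ and use $\sum_k\langle k\rangle^{-\f32}<\infty$. This gives
\[
\mathcal E(T)\le C_1\nu^{-2\sigma}\|U_{in}\|_{H^1}+C_1\nu^{-\f56-2\sigma}\mathcal E(T)^2 ,
\]
where $C_1$ is chosen so that also $\mathcal E(0+)\le C_1\|U_{in}\|_{H^1}$. Suppose that $\|U_{in}\|_{H^1}\le(8C_1^2)^{-1}\nu^{\f56+4\sigma}$. Then a continuity argument gives
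\[
\mathcal E(T)\le2C_1\nu^{-2\sigma}\|U_{in}\|_{H^1}\qquad\text{for all }T>0 .
\]
Together with \eqref{u2}, this is the stated estimate, and it shows that the nonzero modes decay exponentially. By \eqref{Nk}, $\mathcal N_0\in L^1(0,\infty;L^2)$. The Dirichlet heat semigroup decays exponentially, so $U_0(t)\to0$ in $L^2$ as well.
\end{proof}

\end{document}
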